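\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cd}{c^{\dag}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Wick's theorem for bosons with a polynomial commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normal ordering is studied for a single mode obeying $c\cd=P(\cd,c)$, where $P$ is an arbitrary normally ordered polynomial. It is shown that every word has a unique normally ordered form exactly when $P$ has degree at most one in one of the operators, or $P$ is quadratic and an explicit sequence has no zero. In all these cases the normally ordered form is written as a finite sum over weighted Feynman diagrams. This includes the general quadratic relation, for which repeated commutation does not terminate. There the powers of $q$ in Wick's theorem for the $q$-boson are replaced by matrix elements of the powers of a $2\times2$ matrix.
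\end{abstract}
\maketitle

\noindent{\small 2020 Mathematics Subject Classification: 05A30, 16S15, 16S36, 81S05}

\section{Introduction}
The combinatorics of normal ordering has a large literature, much of it prompted by Katriel's observation \cite{kat} that Stirling numbers govern the powers of the boson number operator; see the book \cite{book}. For the $q$-boson, $c\cd=q\cd c+1$, Varvak \cite{varv} identified the coefficients of an arbitrary word with $q$-rook numbers. Mansour, Schork and Severini \cite{mss}, adapting the diagrams of Effros and Popa \cite{effros}, obtained them from a Wick theorem with $q$-weighted Feynman diagrams. Formulas for arbitrary words have since been found for $c\cd=q\cd c+h(\cd)^s$ \cite{varv,ccg}, for a $(p,q)$-version with an additional generator \cite{mos}, and, by Schork \cite{schork}, for $c\cd=q\cd c+f(\cd)$ with any polynomial $f$. In all these relations the right-hand side is at most linear in $c$, so that the annihilators can be moved to the right one after another.

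We remove this restriction. For $P=\sum\pi_{kl}X^kY^l\in\C[X,Y]$, consider the algebra generated by $c$ and $\cd$ subject only to
\begin{equation}\label{rel}
c\cd=P(\cd,c)=\sum_{k,l}\pi_{kl}(\cd)^kc^l .
\end{equation}
We say that \eqref{rel} \emph{admits normal ordering} if the monomials $(\cd)^kc^l$ form a basis of this algebra. The first case beyond those above is
\begin{equation}\label{quad}
c\cd=q\,\cd c+\alpha c^2+\beta(\cd)^2+\mu c+\nu\cd+h .
\end{equation}
If $\alpha\beta\neq0$, commuting never comes to an end, because $c\cd\cd$ produces $cc\cd$ and vice versa. Define
\begin{equation}\label{Dn}
D_0=D_1=1,\qquad D_{n+1}=(1+q)D_n-(q+\alpha\beta)D_{n-1}.
\end{equation}

\begin{Theorem}\label{main}
The relation \eqref{rel} admits normal ordering if and only if
\begin{enumerate}
\item[(O)] $\deg_XP\le1$ or $\deg_YP\le1$, or
\item[(Q)] it has the form \eqref{quad} and $D_n\ne0$ for all $n$.
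\end{enumerate}
In these cases the normally ordered form of every word is the finite sum over Feynman diagrams given in Theorems \ref{wickO} and \ref{wickQ}. If $\deg_XP\ge2$, $\deg_YP\ge2$ and $\deg P\ge3$, then some word has no normally ordered form at all.
\end{Theorem}

Case (O) is that of Ore's skew polynomial rings \cite{ore}, and the formula for it is only a slight extension of \cite{mss,schork}. The main new results are the Wick theorem for \eqref{quad} and the last assertion of Theorem \ref{main}, which shows that the list of Wick theorems is complete.

The closest earlier work on \eqref{quad} is the following. In the homogeneous case $\mu=\nu=h=0$, the criterion $D_n\neq0$ is due to Conner and Goetz \cite{cg1,cg2}, see also Bances and Valqui \cite{bv}, and a binomial formula was given by Rosengren \cite{ros}. The inhomogeneous relation occurs in the theory of quadratic harnesses \cite{bmw}. For generic parameters an affine change of generators, which does not respect normal order, turns it into the algebra of the open exclusion process. Boundary matrix elements of words in that algebra were computed in \cite{usw,cw}. Algebras with a basis of ordered monomials are called twisted planes in \cite{ggv}, and Theorem \ref{main} determines those that are presented by the rule for $c\cd$ alone.

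Section 2 defines the diagrams and their weights, and Section 3 contains the Wick theorems. In Section 4 we determine the relations that admit normal ordering. Section 5 collects examples and consequences.

\section{Feynman diagrams and associated weights}
The \emph{vertices} of a word of length $N$ are its positions $1,\dots,N$. Reversing words and exchanging $c$ with $\cd$ preserves normal order and replaces $P(X,Y)$ by $P(Y,X)$. In case (O) we may therefore assume that
\begin{equation}\label{ore}
c\cd=g(\cd)\,c+f(\cd),\qquad f,g\in\C[X].
\end{equation}
Let $\sigma$ be the substitution $X\mapsto g$ on $\C[X]$. Let $\delta$ be the linear map with $\delta X=f$ and $\delta(\phi\psi)=\delta(\phi)\psi+\sigma(\phi)\delta(\psi)$.

In an \emph{Ore diagram} on a word, each annihilator is a singleton or is joined by an edge to one creator on its right. Several edges may end at the same creator. An annihilator $i$ \emph{passes over} $j>i$ if it is a singleton or its edge ends beyond $j$. Put $T_{ij}=\delta$ if $(i,j)$ is an edge, $T_{ij}=\sigma$ if $i$ passes over $j$, and $T_{ij}=\mathrm{id}$ otherwise. The weight of the diagram is the polynomial
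\[
\Phi_\gamma=\prod_{j\text{ creator}}\bigl(T_{1j}T_{2j}\cdots T_{j-1,j}X\bigr).
\]
The number of its singleton annihilators is denoted by $k(\gamma)$.

We turn to \eqref{quad}. Let $\mathscr V=\C c\oplus\C\cd$, let $\omega$ be the alternating form on $\mathscr V$ with $\omega(c,\cd)=1$, and define the linear map $S$ on $\mathscr V$ by
\[
Sc=c-\beta\cd,\qquad S\cd=\alpha c+q\cd .
\]
Its trace is $1+q$ and its determinant is $q+\alpha\beta$. Let $E_n$ satisfy the recurrence \eqref{Dn} with $E_0=0$ and $E_1=1$. The Cayley--Hamilton theorem gives
\begin{equation}\label{powers}
\ell_n:=S^nc=D_nc-\beta E_n\cd,\qquad S^n\cd=\alpha E_nc+(E_{n+1}-E_n)\cd .
\end{equation}
For $\alpha\beta=0$ one has $D_n=1$ and $E_n=1+q+\dots+q^{n-1}$. Finally, put $\Lambda=\mu c+\nu\cd+h$ and denote its coefficients by $\Lambda_c=\mu$, $\Lambda_{\cd}=\nu$, $\Lambda_1=h$.

We allow words $w=L_1\cdots L_N$ with arbitrary letters $L_i\in\mathscr V$. A \emph{Feynman diagram} on $w$ gives each vertex $i$ exactly one of four roles. It is a \emph{left singleton}, a \emph{right singleton}, the \emph{origin} of one edge $(i,j)$ with $j>i$ and a label in $\{c,\cd,1\}$, or it is \emph{idle}. There are two rules.
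\begin{itemize}
\item A vertex is idle if and only if an edge with label $1$ ends there.
\item An edge with label $1$ has the largest origin among the edges with the same endpoint.
\end{itemize}
The finite set of these diagrams is denoted by $\mathscr F_N$. If $\gamma$ has $k$ left and $l$ right singletons, we put ${:}\gamma{:}=(\cd)^kc^l$.

The vertices are thought of as acting in the order $1,2,\dots,N$. A vertex $i$ \emph{passes over} $j>i$ if it is a right singleton or its edge ends beyond $j$. A vertex $j\ge i$ is \emph{alive at time $i$} if there is no edge $(i',j)$ with label $1$ and $i'<i$. For such $j$ we need two quantities.
\begin{itemize}
\item $n(i,j)$ is the number of vertices to the right of $j$ that are alive at time $i$.
\item $L(i,j)=S^kM$ is the \emph{current letter} at $j$. Here $M$ is the label of the edge $(i_0,j)$ with the largest origin $i_0<i$. If there is no such edge, then $M=L_j$ and $i_0=0$. The exponent $k$ counts the vertices strictly between $i_0$ and $i$ that pass over $j$.
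\end{itemize}
For a vertex $i$ that is not idle, write $n=n(i,i)$ and $L=L(i,i)$, and set
\begin{equation}\label{weight}
\mathscr W_i=\frac1{D_n}\cdot
\begin{cases}
\omega(\ell_n,L)&\text{for a left singleton},\\
\omega(L,\cd)&\text{for a right singleton},\\
\omega(L,\cd)\,\omega\bigl(\ell_{n(i,j)},L(i,j)\bigr)\,\Lambda_M&\text{for an edge $(i,j)$ with label $M$}.
\end{cases}
\end{equation}
The \emph{weight} $\mathscr W(\gamma)$ is the product of these factors. For words in $c$ and $\cd$, each factor is given explicitly by \eqref{powers}.

\begin{Remark}
If $\mu=\nu=0$, only edges with label $1$ contribute. The diagrams are then partial matchings whose singletons point to the left or to the right.
\end{Remark}

\begin{Example}
Let $w=cc\cd\cd$. Let $\gamma$ have the edge $(1,3)$ with label $c$, the left singleton $2$, and the edge $(3,4)$ with label $1$, so that $4$ is idle. Then $\mathscr W_1=\mu/D_3$. Vertex $1$ passes over vertex $2$, so $L(2,2)=Sc$ and $\mathscr W_2=\omega(S^2c,Sc)/D_2=\beta(q+\alpha\beta)/D_2$. Finally, $L(3,3)=c$ and $L(3,4)=\cd$, so $\mathscr W_3=h$. Hence $\gamma$ contributes $\beta(q+\alpha\beta)\mu h\,\cd/(D_2D_3)$.
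\end{Example}

\section{Wick's theorem}
\begin{Theorem}\label{wickO}
Under the relation \eqref{ore}, every word $w$ satisfies
\[
w=\sum_\gamma\Phi_\gamma(\cd)\,c^{k(\gamma)},
\]
where the sum runs over the Ore diagrams on $w$.
\end{Theorem}
\begin{proof}
We add letters on the left. A new creator multiplies every weight by $X$. For a new annihilator we use $c\phi=\sigma(\phi)c+\delta(\phi)$, valid for polynomials $\phi$ in $\cd$. It gives
\[
c\,\phi_1\cdots\phi_r=\sigma(\phi_1)\cdots\sigma(\phi_r)\,c+\sum_{j=1}^r\sigma(\phi_1)\cdots\sigma(\phi_{j-1})\,\delta(\phi_j)\,\phi_{j+1}\cdots\phi_r .
\]
Take for $\phi_1,\dots,\phi_r$ the factors of $\Phi_\gamma$. The terms then correspond to making the new annihilator a singleton or joining it to the $j$th creator.
\end{proof}

\begin{Theorem}\label{wickQ}
Assume \eqref{quad} and $D_1\cdots D_{N-1}\ne0$. Then for all $L_1,\dots,L_N\in\mathscr V$,
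\begin{equation}\label{wick}
L_1\cdots L_N=\sum_{\gamma\in\mathscr F_N}\mathscr W(\gamma)\,{:}\gamma{:}\,.
\end{equation}
\end{Theorem}
\begin{proof}
The relation \eqref{quad} says that $(Sc)\cd-(S\cd)c=\Lambda$. Since $(SL)M-(SM)L$ is bilinear and alternating in $L,M\in\mathscr V$, it follows that
\[
(SL)M=(SM)L+\omega(L,M)\Lambda .
\]
Thus $\ell_n=S\ell_{n-1}$ becomes $\ell_{n-1}$ when it passes a letter. After $n$ letters it has become $\ell_0=c$:
\begin{equation}\label{pass}
\begin{split}
\ell_nM_1\cdots M_n={}&(SM_1)\cdots(SM_n)\,c\\
&+\sum_{j=1}^n\omega(\ell_{n-j},M_j)\,(SM_1)\cdots(SM_{j-1})\,\Lambda\,M_{j+1}\cdots M_n .
\end{split}
\end{equation}
This identity holds for all values of the parameters.

We now use induction on $N$, the empty word being trivial. Put $n=N-1$. As $\omega(\ell_n,\cd)=D_n\ne0$, the elements $\cd,\ell_n$ form a basis of $\mathscr V$, and
\[
L_1=\frac{\omega(\ell_n,L_1)}{D_n}\,\cd+\frac{\omega(L_1,\cd)}{D_n}\,\ell_n .
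\]
Multiply by $L_2\cdots L_N$, apply \eqref{pass}, and expand $\Lambda$. This gives one term for each possible role of vertex $1$, and its coefficient is the factor $\mathscr W_1$ of \eqref{weight}. The terms are
\begin{itemize}
\item $\cd w'$ with $w'=L_2\cdots L_N$, for a left singleton;
\item $w'c$ with $w'=(SL_2)\cdots(SL_N)$, for a right singleton;
\item $w'=(SL_2)\cdots(SL_{j-1})\,M\,L_{j+1}\cdots L_N$, for an edge $(1,j)$ with label $M$.
\end{itemize}
In each case $w'$ is shorter than $N$. Delete vertex $1$ and its edge, and also vertex $j$ if $M=1$. This maps the diagrams in which vertex $1$ has the given role bijectively onto the diagrams on $w'$. For $M=1$ this uses the two rules: no other edge ends at $j$, and $j$ is idle. The letters of $w'$ are the current letters at time $2$, so the deletion leaves $n(i,\cdot)$ and $L(i,\cdot)$ unchanged for $i\ge2$. It therefore preserves the remaining factors $\mathscr W_i$. Applying the induction hypothesis to each $w'$ proves \eqref{wick}.
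\end{proof}

\section{The relations that admit normal ordering}
In case (O) the algebra is the skew polynomial ring $\C[X][c;\sigma,\delta]$, which has the required basis \cite{ore}. The rest of Theorem \ref{main} follows from Propositions \ref{propQ} and \ref{propH} below.

In this section we write $x=\cd$, $y=c$, $T=\C\langle x,y\rangle$, $r=yx-P(x,y)$ and $R=T/(r)$. The ring $\C[X,Y]$ acts on $R$ by $X^kY^l\cdot w=x^kwy^l$. The normally ordered elements are those of the form $F\cdot1$, and $yx=P\cdot1$.

We give $x,X$ and $y,Y$ positive integer degrees $w_x$ and $w_y$. This grades $T$ and filters $R$ by subspaces $R_{\le N}$. Let $r_0=xr_1+yr_2$ be the top-degree part of $r$, let $d$ be its degree, and put $J=(r_0)$ and $G=T/J$. Since $J=xJ+yJ+r_0T$, the sequence
\begin{equation}\label{exact}
G\xrightarrow{\ u\mapsto(r_1u,\,r_2u)\ }G\oplus G\xrightarrow{\ (u_1,u_2)\mapsto xu_1+yu_2\ }G_{>0}\longrightarrow0
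\end{equation}
is exact. The next lemma is a standard kind of argument, see \cite{anick}.

\begin{Lemma}\label{flat}
If the first map in \eqref{exact} is injective, then $\gr R=G$, and $G$ has Hilbert series $1/(1-z^{w_x}-z^{w_y}+z^d)$.
\end{Lemma}
\begin{proof}
The series is read off from \eqref{exact}. Let $I_N$ be the span of the products $urv$ with words $u,v$ and $\deg u+\deg v+d\le N$. The degree $N$ parts of its elements form $J_N$. It suffices to show, by induction on $N$, that every $f\in I_N$ with $\deg f<N$ lies in $I_{N-1}$.

Write $f=ru+xf_1+yf_2$ with $\deg u\le N-d$, $f_1\in I_{N-w_x}$ and $f_2\in I_{N-w_y}$. The degree $N$ part of $f$ vanishes, so the degree $N-d$ part $\bar u$ of $u$ satisfies $r_1\bar u,r_2\bar u\in J$. By hypothesis $\bar u\in J$. Choose $u'\in I_{N-d}$ with $\deg(u-u')<N-d$. Then $r(u-u')\in I_{N-1}$ and $ru'\in xI_{N-w_x}+yI_{N-w_y}+I_{N-1}$. We may thus assume $u=0$. Now $\deg f_1<N-w_x$ and $\deg f_2<N-w_y$, and the induction hypothesis applies to $f_1$ and $f_2$.
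\end{proof}

\begin{Proposition}\label{propQ}
The relation \eqref{quad} admits normal ordering if and only if $D_n\neq0$ for all $n$.
\end{Proposition}
\begin{proof}
Take $w_x=w_y=1$, and suppose first that no $D_n$ vanishes. Theorem \ref{wickQ} with $\Lambda=0$ shows that the $x^ky^l$ span $G$, so $\dim G_N\le N+1$. By \eqref{exact} we have $\dim G_N\ge2\dim G_{N-1}-\dim G_{N-2}$, which gives $\dim G_N\ge N+1$. Hence equality holds throughout and Lemma \ref{flat} applies. The $x^ky^l$ are a basis of $G=\gr R$, and therefore of $R$.

Now let $n$ be minimal with $D_n=0$, so that $\ell_n=-\beta E_nx$. By \eqref{pass}, the element $-\beta E_nx^{n+1}$ equals $(Sx)^ny$ plus words of length at most $n$. Theorem \ref{wickQ} normally orders these words and $(Sx)^n$ without increasing their lengths, so $x^{n+1}$ does not appear in the result. If $\ell_n\neq0$, the ordered monomials are thus linearly dependent.

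If $\ell_n=0$, then $\det S=0$. This gives $\ell_n=(1-\alpha\beta)^{n-1}\ell_1$, so $\alpha\beta=1$ and $q=-1$. The relation reads $-\alpha u^2=\Lambda$ with $u=y-\beta x$. If $\Lambda\notin\C+\C u$, then $R$ is commutative and $(P-XY)\cdot1=0$ is a linear dependence. Otherwise the diamond lemma \cite{berg} shows that the words in $x,u$ without a factor $u^2$ form a basis. Order them by length and then lexicographically with $u>x$. The leading word of $x^ky^l$ is $x^kuxux\cdots$, of length $k+l$. These words are distinct and differ from $ux^2$, so $ux^2$ has no normally ordered form.
\end{proof}

\begin{Proposition}\label{propH}
If $P$ has degree at least $2$ in each variable and total degree at least $3$, then the monomials $x^ky^l$ do not span $R$.
\end{Proposition}
\begin{proof}
We show that $\dim R_{\le N}$ grows exponentially, whereas spanning would force it to be $O(N^2)$.

\smallskip
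\emph{Step 1: choice of degrees.} Up to exchanging $X$ and $Y$, the degrees $w_x,w_y$ can be chosen so that the top part $P_0$ of $P$ has one of the following forms.
\begin{enumerate}
\item[(a)] $P_0$ is a multiple of $X^iY^j$ with $i,j\ge2$.
\item[(b)] $P_0=XQ$, where $Q$ involves $X$ and contains a term $Y^j$ with $j\ge2$.
\item[(c)] $P_0$ contains $X^m$ and $Y^n$, where $m,n\ge2$ and $mn>m+n$. Here $w_x=n$, $w_y=m$ and $d=mn$.
\end{enumerate}
To see this, list from left to right the vertices of the Newton polygon of $P$ that are the unique maximum of a linear form with positive coefficients. The first has height $\deg_YP$ and the last has abscissa $\deg_XP$. If one of them has both coordinates at least $2$, we obtain (a).

Otherwise let $(i,j)$ be the last vertex with $j\ge2$, and let $(i',j')$ be its successor. Then $i\le1$ and $j'\le1$. If $i'\le1$, the list would contain $(0,j)$, $(1,1)$ and $(i'',0)$ with $i''\ge2$, contrary to convexity. So $i'\ge2$. Choose the degrees so that $P_0$ is supported on the edge joining the two vertices. If $i=1$ or $j'=1$, we obtain (b) or its mirror image. If $i=j'=0$, we obtain (c), since $m=n=2$ would make $P$ quadratic.

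In all three cases $\deg P_0>w_x+w_y$, so $r_0=-P_0(x,y)$.

\smallskip
\emph{Step 2: $\gr R=G$, and the growth is exponential.} In cases (a) and (b), order words by degree, then by the number of letters $y$, then lexicographically. The leading word of $r$ is $x^iy^j$, with $i=1$ in case (b), and it does not overlap itself. By the diamond lemma the words avoiding it, which we call \emph{reduced}, are a basis of both $R$ and $G$. All words without a factor $y^2$ are reduced, so the growth is exponential.

In case (c) write $P_0(x,y)=xp_1+\pi y^n$ with $\pi\ne0$. We claim that $fu=0$ in $G$ implies $u=0$, whenever $u$ is homogeneous and $f\in T$ is nonzero, homogeneous, normally ordered and of degree less than $d$. We use induction on $\deg f+\deg u$. For constant $f$ there is nothing to prove. Otherwise write $f=xf_1+\xi y^j$ with $\xi\in\C$ and $1\le j<n$. By \eqref{exact} there is a homogeneous $u'$ with
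\[
f_1u=p_1u',\qquad \xi y^{j-1}u=\pi y^{n-1}u' .
\]
If $\xi=0$, induction gives $u'=0$ and then $u=0$. If $\xi\neq0$, induction gives $u=(\pi/\xi)y^{n-j}u'$, and hence
\[
\bigl((\pi/\xi)f_1y^{n-j}-p_1\bigr)u'=0 .
\]
The bracket is normally ordered, has degree $d-w_x$, and contains $x^{m-1}$. So again $u'=0$ and $u=0$, which proves the claim.

The case $f=y^{n-1}$ shows that Lemma \ref{flat} applies. The polynomial $1-z^n-z^m+z^d$ equals $1$ at $z=0$, and it vanishes with positive derivative at $z=1$. It therefore has a zero in $(0,1)$, and the growth is exponential.

\smallskip
\emph{Step 3: spanning forces quadratic growth.} Suppose that $R=\C[X,Y]\cdot1$. Assume for the moment that
\begin{equation}\label{free}
\text{the elements $x^kyxy^l$, $k,l\ge0$, are linearly independent in $G$.}
\end{equation}
Then $F\cdot yx$ has filtration degree $\deg F+w_x+w_y$ for every $F\neq0$. If $F\cdot1\in R_{\le N}$, then $F\cdot yx=P\cdot(F\cdot1)\in R_{\le N+d}$. Hence $\deg F\le N+d$, and $\dim R_{\le N}=O(N^2)$.

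In case (a), \eqref{free} holds because these words are reduced. In case (b), let $\rho_l$ be the remainder of $Y^l$ on division by $Q$, as polynomials in $Y$. In $G$ we have $x^kyxy^l=x^kyx\rho_l(x,y)$, and the right-hand side consists of reduced words. The $\rho_l$ are linearly independent because $Q$ involves $X$. So \eqref{free} holds here too.

Consider case (c), and suppose that $P_0(1,Y)$ has a multiple root $\rho$, necessarily nonzero. By Euler's identity, $\partial_XP_0(1,\rho)=0$ as well. In the ring $\C(\theta)[\partial]$ of differential operators, $\partial=d/d\theta$, put $x=\partial^n$ and $y=\rho\,\theta\partial^m\theta^{-1}$. Then
\[
P_0(x,y)\,\theta=P_0(1,\rho)\,\theta\partial^d+n\,\partial_XP_0(1,\rho)\,\partial^{d-1}=0,
\]
so this is a representation of $G$. Modulo $\C[\theta][\partial]$ one finds
\[
x^kyxy^l\,\theta\equiv-mn\rho^{l+1}\,\partial^{nk+m-1}\theta^{-1}\partial^{ml+n-1}.
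\]
The most singular term of $\partial^i\theta^{-1}\partial^j$ is $(-1)^ii!\,\theta^{-i-1}\partial^j$. These operators are therefore independent modulo $\C[\theta][\partial]$, and \eqref{free} follows.

There remains case (c) with simple roots. Here \eqref{free} can fail, for instance for $P_0=X^2+Y^3$. This case is settled by the next lemma.
\end{proof}

\begin{Lemma}\label{simple}
In case \textup{(c)}, suppose that $P_0(1,Y)$ has $n$ distinct roots and that $R=\C[X,Y]\cdot1$. Then $\dim R_{\le N}=O(N^2)$.
\end{Lemma}
\begin{proof}
Put $s=d-m-n\ge1$. For each root $b$ of $P_0(1,Y)$ we construct a representation of $R$ that bounds the normally ordered forms near the corresponding branch of the curve $P=0$.

\smallskip
\emph{(i) A cycle.} Form a bipartite graph on two copies of $\C^*$ by joining $a$ to $b$ when $P_0(a,b)=0$. By homogeneity and Euler's identity, both partial derivatives of $P_0$ are nonzero on every edge. So each $a$ has $n$ neighbours and each $b$ has $m$.

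Every edge $(a,b)$ lies on a cycle. Indeed, $P_0$ is a polynomial in $X^{m/g}$ and $Y^{n/g}$, where $g=\gcd(m,n)$. If $n/g>1$, take a second neighbour $a'$ of $b$ and a root of unity $\zeta\ne1$ with $\zeta^{n/g}=1$. Then $a,b,a',\zeta b$ is a cycle. The case $m/g>1$ is symmetric. If $m=n\ge3$, take distinct roots $\rho_1=b/a,\rho_2,\rho_3$ of $P_0(1,Y)$. Then
\[
a,\quad\rho_1a,\quad\rho_1a/\rho_2,\quad\rho_1\rho_3a/\rho_2,\quad\rho_3a/\rho_2,\quad\rho_3a
\]
is a cycle.

Now fix a root $b$ of $P_0(1,Y)$. A shortest cycle through the edge $(1,b)$ has no chord. We can thus label its vertices $a_1,\dots,a_p$ and $b_1,\dots,b_p$, with $p\ge2$, $a_1=1$ and $b_1=b$, so that $P_0(a_i,b_j)=0$ exactly when $j\equiv i$ or $j\equiv i+1\pmod p$. Call these pairs $(i,j)$ edges.

Start with $\hat a_1=t^n$ and apply Hensel's lemma along the path $b_1,a_1,b_2,\dots,b_p,a_p$. This gives series $\hat a_i=a_it^n+\cdots$ and $\hat b_j=b_jt^m+\cdots$ in $\C((t^{-1}))$ with $P(\hat a_i,\hat b_j)=0$ on all edges except possibly $(p,1)$. Let $e$ be the largest integer with $e\le s$ and $\deg_tP(\hat a_p,\hat b_1)\le d-e$. Then $e\ge1$.

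\smallskip
\emph{(ii) A representation.} Let $u_0$ be an indeterminate, $\mathscr K=\C(u_0)[[\theta]]$ and $\partial=d/d\theta$. Let $\mathscr D$ be the ring of formal pseudodifferential operators $\sum_{k\le k_0}\phi_kt^k$ with $\phi_k\in\mathscr K$, in which $t$ is an $e$th root of the derivation:
\[
t^k\phi=\sum_{l\ge0}\binom{k/e}{l}(\partial^l\phi)\,t^{k-el}.
\]
It is filtered by the degree in $t$, and leading coefficients multiply. The commutative ring $\C[\partial]((t^{-1}))$ acts on $\mathscr D$, with $\partial$ differentiating the coefficients and $t$ shifting the exponents. For $f\in\C((t^{-1}))$, right multiplication by $f$ is the action of $f(t)$. Left multiplication by $f$ is the action of $f(\tau)$, where
\[
\tau=t\,(1+\partial t^{-e})^{1/e}.
\]

Let $A=\operatorname{diag}(\hat a_i)$ and $B=\operatorname{diag}(\hat b_j)$, with leading coefficients $A_0$ and $B_0$. We look for a matrix $U=\sum_{k\ge0}U^{(k)}t^{-k}$ over $\mathscr D$, with $V=U^{(0)}$ invertible, such that $x\mapsto A$, $y\mapsto UBU^{-1}$ is a representation of $R$. After multiplication by $U$ on the right, the relation becomes
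\begin{equation}\label{eqU}
P\bigl(\hat a_i(\tau),\hat b_j(t)\bigr)\,U_{ij}=(UBU^{-1}AU)_{ij}.
\end{equation}
The right-hand side has degree at most $d-s$. If $(i,j)$ is not an edge, the operator on the left has leading term $P_0(a_i,b_j)t^d\neq0$. If $(i,j)$ is an edge, its leading term is
\[
(\lambda_{ij}\partial+\kappa_{ij})\,t^{d-e},\qquad\lambda_{ij}=\tfrac ne\,a_i\,\partial_XP_0(a_i,b_j)\neq0 .
\]
Here $\kappa_{ij}=0$ for $(i,j)\ne(p,1)$, and $\kappa_{p1}\neq0$ if $e<s$.

To leading order, \eqref{eqU} says that $V$ vanishes off the edges and that on the edges
\begin{equation}\label{ode}
(\lambda_{ij}\partial+\kappa_{ij})V_{ij}=\varepsilon\,(VB_0V^{-1}A_0V)_{ij},
\end{equation}
where $\varepsilon=1$ if $e=s$ and $\varepsilon=0$ otherwise. For $\eta\neq1$ let $V_\eta=I-Z$, where $Z_{i,i+1}=1$ for $i<p$, $Z_{p1}=\eta$, and the other entries of $Z$ vanish. We solve \eqref{ode} in $\mathscr K$ with initial value $V_{1-1/u_0}$, which is invertible.

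For $k\ge1$, equation \eqref{eqU} expresses the entries of $U^{(k)}$ off the edges through $U^{(0)},\dots,U^{(k-1)}$. For the entries on the edges it then gives a linear first order system solved for the derivatives, and this has a solution in $\mathscr K$. So the representation exists. It maps $R_{\le N}$ to matrices of degree at most $N$.

\smallskip
\emph{(iii) A coefficient that satisfies no differential equation with constant coefficients.} The edge entries of $V$ are units of $\mathscr K$. Hence $V=HV_\eta H'$ with invertible diagonal matrices $H,H'$ and $\eta=\prod_i(-V_{i,i+1}/V_{ii})$. Put $u=1/(1-\eta)$. Its value at $\theta=0$ is $u_0$, so $u$ is transcendental over $\C$ and $\C(u)\subset\mathscr K$. The \emph{order} of a rational function of $u$ will mean its degree at $u=\infty$. With $\one$ the column of ones and $V_1=\lim_{\eta\to1}V_\eta$, we have
\begin{gather*}
V_\eta^{-1}=u(I+Z+\dots+Z^{p-1})=u\,\one\one^T+O(1),\\
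(V_1B_0\one)_i=b_i-b_{i+1}\neq0,\qquad(\one^TA_0V_1)_j=a_j-a_{j-1}\neq0 .
\end{gather*}
Diagonal matrices commute, so on each edge $(VB_0V^{-1}A_0V)_{ij}/V_{ij}$ can be computed with $V_\eta$ in place of $V$. It is thus a rational function of $u$ of order exactly $1$. Now \eqref{ode} gives $\partial V_{ij}=\chi_{ij}V_{ij}$ and $\partial u=\psi$, where $\chi_{ij}\in\C(u)$ and
\[
\psi=u(u-1)\sum_i(\chi_{i,i+1}-\chi_{ii}).
\]
If $e=s$, then $\chi_{11}$ has order $1$. If $e<s$, the sum is the nonzero constant $-\kappa_{p1}/\lambda_{p1}$, so $\psi$ has order $2$. In both cases
\[
o=\max(\operatorname{ord}\psi-1,\ \operatorname{ord}\chi_{11})\ge1 .
\]
For $\phi\in\C(u)$ we have $\partial(\phi V_{11})=(\psi\phi'+\chi_{11}\phi)V_{11}$. If $\phi$ has order $k$, then $\psi\phi'+\chi_{11}\phi$ has order $k+o$, except for at most one value of $k$. Hence, if $\phi$ has large order, the derivatives $\partial^l(\phi V_{11})$, $l\ge0$, are linearly independent over $\C$.

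The $a_i$ are distinct, and so are the $b_j$. By Vandermonde's determinant there are exponents $i,j$ with $\xi=\one^TA_0^iV_1B_0^j\one\neq0$. Put $w_0=y(x^iy^j)^kx$. The coefficient of $t^{\deg w_0}$ in $(w_0U)_{11}$ is $\phi V_{11}$, where $\phi\in\C(u)$ has leading term
\[
(b_1-b_2)(a_1-a_p)\,\xi^k\,u^{k+1}.
\]
We fix $k$ so large that no nonzero element of $\C[\partial]$ annihilates this coefficient.

\smallskip
\emph{(iv) The estimate.} For $0\ne F\in\C[X,Y]$ write $F(t^n,\hat b_1(t)+z)=\sum_lF_l(t)z^l$. The leading term of $\hat b_1(t)-\hat b_1(\tau)$ is $-\frac me\,b\,\partial\,t^{m-e}$. In the sum
\[
F\bigl(\tau^n,\hat b_1(t)\bigr)=\sum_lF_l(\tau)\bigl(\hat b_1(t)-\hat b_1(\tau)\bigr)^l
\]
the leading coefficients of the nonzero terms are therefore multiples of distinct powers of $\partial$, and they cannot cancel. The degree $v(F)$ of the sum is thus $\max_l(\deg_tF_l+l(m-e))$. Since $e\le s$, we get
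\[
v(F)\ \ge\ v_b(F):=\deg_tF\bigl(t^n,\hat b_1(t)+zt^{m-s}\bigr),
\]
where $z$ is an indeterminate.

Now $((F\cdot w_0)U)_{11}=F(\tau^n,\hat b_1(t))\,(w_0U)_{11}$. By (iii) this has degree exactly $v(F)+\deg w_0$. By hypothesis $w_0=F_*\cdot1$ for some polynomial $F_*$, so $F\cdot w_0=F_*\cdot(F\cdot1)$. If $F\cdot1\in R_{\le N}$, it follows that $v(F)+\deg w_0\le N+\deg F_*$. Doing this for each of the $n$ roots, we obtain a constant $C$ such that
\begin{equation}\label{bound}
F\cdot1\in R_{\le N}\quad\Longrightarrow\quad v_b(F)\le N+C\ \text{ for every root $b$ of $P_0(1,Y)$.}
\end{equation}

\smallskip
\emph{(v) Counting.} The polynomial $P$ has degree $n$ in $Y$, with constant leading coefficient. So we can write $F=\sum_kF^{(k)}P^k$ with $\deg_YF^{(k)}<n$. Put $M=\max_k(\deg F^{(k)}+k(m+n))$. The leading term of $P(t^n,\hat b_1+zt^{m-s})$ is $\partial_YP_0(1,b)\,z\,t^{m+n}$. Hence the coefficient of $t^M$ in $F(t^n,\hat b_1+zt^{m-s})$ is
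\[
\sum_kF^{(k)}_0(1,b)\,\bigl(\partial_YP_0(1,b)\,z\bigr)^k .
\]
Here $k$ runs over the indices attaining the maximum, and $F^{(k)}_0$ is the top part of $F^{(k)}$. Each $F^{(k)}_0(1,Y)$ is nonzero of degree less than $n$, so this coefficient is nonzero for at least one of the $n$ roots $b$. By \eqref{bound}, $M\le N+C$. Therefore $R_{\le N}$ lies in the span of the elements $X^iY^jP^k\cdot1$ with $j<n$ and $ni+mj+(m+n)k\le N+C$. There are $O(N^2)$ of these.
\end{proof}

\section{Examples and consequences}
\begin{Example}
Take $g=qX$ and $f=1$ in Theorem \ref{wickO}. Since $\delta(1)=0$, only partial matchings contribute. An unmatched creator receives a factor $q$ from every edge covering it and from every singleton annihilator on its left. The creator of an edge $(i,j)$ receives a factor $q$ from every edge $(i',j')$ with $i<i'<j<j'$, and from every singleton annihilator between $i$ and $j$. The total exponent is the statistic $tc(\gamma)+l(\gamma)$ of \cite{mss}. So the main theorem of that paper is recovered diagram by diagram.
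\end{Example}

\begin{Example}
Consider $c\cd\cd$ under \eqref{quad} with $\mu=\nu=0$. Write $\mathsf L$ and $\mathsf R$ for left and right singletons. Nine diagrams contribute, with the following values of $D_2\mathscr W(\gamma)$:
\[
\begin{array}{ll@{\qquad}ll}
\mathsf{LLL}:&\beta(1+q),&\mathsf R\,(2,3):&\alpha qh,\\
\mathsf{RLL}:&q(q+\alpha\beta),&(1,2)\,\mathsf L:&h,\\
\mathsf{RLR}:&\alpha(q+\alpha\beta),&(1,3)\,\mathsf L:&qh,\\
\mathsf{RRL}:&\alpha(q^2-\alpha\beta),&(1,3)\,\mathsf R:&\alpha h.\\
\mathsf{RRR}:&\alpha^2(1+q),
\end{array}
\]
Their sum gives
\[
\begin{split}
(1-\alpha\beta)\,c\cd\cd={}&\beta(1+q)(\cd)^3+q(q+\alpha\beta)(\cd)^2c+\alpha q(1+q)\,\cd c^2\\
&+\alpha^2(1+q)\,c^3+h(1+q)(\cd+\alpha c).
\end{split}
\]
The same result follows by applying \eqref{quad} to $c\cd\cd$ and to $cc\cd$ and eliminating the second word.
\end{Example}

The numbers $n(i,i)$ decrease strictly along the vertices that are not idle. Each $D_n$ therefore occurs at most once in the denominator of a weight, and we obtain the following.

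\begin{Corollary}
In case \textup{(Q)}, the normal ordering coefficients of a word of length $N$ in $c$ and $\cd$ become polynomials in $\mathbb Z[q,\alpha,\beta,\mu,\nu,h]$ after multiplication by $D_1D_2\cdots D_{N-1}$.
\end{Corollary}

If $\cd$ is to be the adjoint of $c$, it is natural to require that \eqref{rel} be its own adjoint, that is, $\pi_{kl}=\overline{\pi_{lk}}$. Then $\deg_XP=\deg_YP$, and case (O) is contained in case (Q).

\begin{Corollary}
A self-adjoint relation \eqref{rel} admits normal ordering if and only if it has the form \eqref{quad} with all $D_n\neq0$. In particular, \eqref{wick} covers every self-adjoint relation that admits normal ordering.
\end{Corollary}

\begin{Example}
For $[c,\cd]=1+\alpha c^2+\bar\alpha(\cd)^2$, the recurrence \eqref{Dn} gives $D_n=\operatorname{Re}\,(1+\mathrm i|\alpha|)^n$. Normal ordering fails exactly when $n\arctan|\alpha|$ is an odd multiple of $\pi/2$ for some $n$. This happens for a countable dense set of values of $|\alpha|$. By contrast, $c\cd-q\cd c=f(\cd)+g(c)$ with $\deg f\ge3$ and $\deg g\ge2$ admits normal ordering for no choice of coefficients.
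\end{Example}

\begin{Remark}
Theorem \ref{main} concerns the algebra in which \eqref{rel} is the only relation. Further relations can restore normal ordering. For example, \cite[Theorem 3.1]{ggv} gives a twisted plane with $c\cd=(\cd)^2c^2$ in which $c^2\cd=c(\cd)^2=0$. Proposition \ref{propH} shows that additional relations are unavoidable in every twisted plane whose rule for $c\cd$ is neither of Ore type nor quadratic. The corresponding classification for several modes is not addressed here.
\end{Remark}

\end{document}
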